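# Isometric commutant liftings and the Kato–Rosenblum obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercovici, Douglas and Foias asked when an intertwining contraction has an isometric lifting, and which Schur parameters produce one. They proved existence for shifts under closed range hypotheses. We give a necessary and sufficient condition without these hypotheses. Outside one explicit class of data, the only obstructions are a dimension count and a trace class scattering obstruction. After a shift of infinite multiplicity is added to the target, the scattering obstruction is the only one, with no exceptional class. We also prove that the isometric liftings are always either absent or generic, and we determine all their parameters when one residual space is finite dimensional.

## 1. Introduction

### Setting

Hilbert spaces are separable, $D_B=(I-B^*B)^{1/2}$, and Lebesgue measure on $\mathbb T$ is normalized. A contraction is *stable* if its powers tend strongly to $0$. It is *absolutely continuous* (a.c.) if it has no singular unitary summand. We use the standard fact that no nonzero operator intertwines an a.c. contraction and a singular unitary, in either direction. A *Schur function* is a contractive analytic operator function on $\mathbb D$. It is *inner* if its boundary values are isometries a.e.

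Let $T$ be an isometry on $\mathcal H$, $T'$ a contraction on $\mathcal H'$, and $X$ a contraction with $XT=T'X$. Put $\mathcal D=\overline{D_X\mathcal H}$ and $\mathcal D'=\overline{D_{T'}\mathcal H'}$. Let $U'$ be the minimal isometric lifting of $T'$, acting on $\mathcal H'\oplus H^2(\mathcal D')$. A *lifting* of $X$ is a contraction $Y$ with $U'Y=YT$ and $P_{\mathcal H'}Y=X$.

Splitting off the singular unitary parts of $T$ and $T'$ gives $X=X_a\oplus X_s$, and every lifting has the form $Y_a\oplus X_s$. So nothing is lost by the following convention.

**Throughout, $T$ is absolutely continuous.**

On $\mathcal F=\overline{D_XT\mathcal H}$ define the isometry
$$\omega=\begin{bmatrix}\omega_1\\ \omega_2\end{bmatrix}:\mathcal F\to\mathcal D'\oplus\mathcal D,\qquad \omega D_XTh=D_{T'}Xh\oplus D_Xh .$$
The *residual spaces* are $\mathcal G=\mathcal D\ominus\mathcal F$ and $\mathcal G'=(\mathcal D'\oplus\mathcal D)\ominus\omega\mathcal F$. A *solution for $\omega$* is a contraction $\Gamma:\mathcal D\to H^2(\mathcal D')$ such that
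$$\Gamma f=\omega_1f+z\Gamma\omega_2f\qquad(f\in\mathcal F).\tag{1}$$
The liftings are the operators $Yh=Xh\oplus\Gamma D_Xh$ with $\Gamma$ a solution, and $Y$ is isometric exactly when $\Gamma$ is.

Let $\Pi',\Pi$ be the coordinate projections of $\mathcal G'$ into $\mathcal D',\mathcal D$. Put $A=\omega_2P_{\mathcal F}$, $C=\omega_1P_{\mathcal F}$, and
$$\Gamma_0=C(I-zA)^{-1},\quad \Phi=P_{\mathcal G}(I-zA)^{-1},\quad \Psi=\Pi'+z\Gamma_0\Pi,\quad s=z\Phi\Pi .$$
The solutions are exactly
$$\Gamma_R=\Gamma_0+\Psi R(I-sR)^{-1}\Phi,\tag{2}$$
where $R$ is a Schur function from $\mathcal G$ to $\mathcal G'$. See [FFGK, Ch. VI] and [BDF, §2], where $R$ is called the free Schur contraction.

### Previous results

Bercovici, Douglas and Foias [BDF, Props. 4.1, 4.2] characterize the isometric $\Gamma_R$ by limit conditions on a resolvent that depends on $R$. They note that these conditions are hard to check, and ask for an applicable criterion.

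Their existence theorem [BDF, Props. 4.6, 4.7] assumes that $T$ is a unilateral shift, that $D_X$ and $D_XT$ have closed range, and that $\dim\mathcal G\le\dim\mathcal G'$. It concludes that every constant isometric $R$ gives an isometric lifting. Their necessary conditions on the data [BDF, Prop. 4.3, Lemma 4.1] require $\|X\|<1$.

Earlier work on isometric liftings is in [FFT] and [LT]. I have not been able to consult these two papers, and I claim no novelty for existence when $\|X\|<1$. For scalar and matrix problems, the relation between inner parameters and isometric solutions goes back to Nevanlinna and to Adamyan, Arov and Krein [AAK]. Kheifets [Kh] and Ball and Kheifets [BK] extended the boundary analysis of the coefficients in (2) to semi-determinate and general lifting problems.

### New results

Let $S$ be the shift on $\ell^2$, with basis $(e_n)_{n\ge0}$.

**Definition.** Let $B$ be a bounded operator from a closed subspace $\mathcal F$ of a Hilbert space into that space. A *nuclear pseudo-orbit* of $B$ is a sequence $f_n=Je_n$, where $J:\ell^2\to\mathcal F$ is bounded and $JS-BJ$ is of trace class. We say that $B$ *satisfies* (KR) if every nuclear pseudo-orbit tends to $0$ in norm.

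Call the data *exceptional* if $\dim\mathcal G=\dim\mathcal G'=\infty$ and $\Psi(\lambda)$ is compact for every $\lambda\in\mathbb D$. By (2), all solutions then agree modulo compact operators at every point of $\mathbb D$.

**Theorem 1 (existence).**

(a) *If the data are not exceptional, then $X$ has an isometric lifting if and only if $\dim\mathcal G\le\dim\mathcal G'$ and $\omega_2$ satisfies* (KR). *Both conditions are necessary for all data.*

(b) *Let $S_\infty$ be the unilateral shift of infinite multiplicity. For all data, there is an isometry $Y$ with $(U'\oplus S_\infty)Y=YT$ and $P_{\mathcal H'}Y=X$ if and only if $\omega_2$ satisfies* (KR).

**Theorem 2 (parameters).** *Suppose that $\mathcal G$ or $\mathcal G'$ is finite dimensional. Then $\Gamma_R$ is isometric if and only if $A$ is stable and $R$ is inner.*

**Theorem 3 (dichotomy).** *For all data, the set of isometric liftings is either empty or a dense $G_\delta$ in the set of all liftings, with the weak operator topology.*

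The main new results are Theorems 1 and 3. Theorem 2 extends the classical matrix picture to $T,T'$ of arbitrary multiplicities.

Section 6 recovers the existence theorem of [BDF] in a sharp form and gives examples. They show that (KR) cannot be replaced by stability of $A$ or by a condition on exact orbits. They also show that the hypotheses in Theorems 1(a) and 2 cannot be dropped. For exceptional data and the minimal $U'$ there is a further obstruction, and I do not obtain a complete criterion in that case.

## 2. Condition (KR)

Identify a vector sequence $x=(x_n)_{n\ge0}$ with the series $\sum x_nz^n$ and with the operator $e_n\mapsto x_n$. Write $\|x\|_B$, $\|x\|_2$, $\|x\|_1$ for the operator, Hilbert–Schmidt and trace norms. Then
$$\|x\|_B=\sup_{\|y\|\le1}\|\langle x(\cdot),y\rangle\|_{H^2},\qquad \Big|\sum\langle q_n,x_n\rangle\Big|\le\|q\|_1\|x\|_B .$$
Multiplication by $\phi\in H^\infty$ increases these norms by a factor of at most $\|\phi\|_\infty$.

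If $z$ acts on a space as an a.c. unitary, we write $|v|^2\in L^1$ for the spectral density of a vector $v$. Thus $\|av\|^2=\int|a|^2|v|^2$ for $a\in L^\infty$.

Part (b) of the next lemma is a variant of the Kato–Rosenblum–Pearson theorem; compare [Pe] and [Ca].

**Lemma 4.**

(a) (KR) *is preserved by restriction, similarity, finite direct sums, finite rank perturbation, and extension to a domain that is larger by finitely many dimensions.*

(b) *Stable contractions and singular unitaries satisfy* (KR).

(c) *An a.c. contraction that satisfies* (KR) *is stable.*

*Proof.* (a) For the last assertion, replace $J$ by $P_{\mathcal F}J$ and note that $Ke_n\to0$ when $K$ has finite rank. The other assertions are immediate.

(b) Let $f_n=Je_n$ be a nuclear pseudo-orbit of a contraction $Z$. Put $F=JS$ and $G=ZJ$. Since $F-G$ is of trace class, so is $K=JJ^*-ZJJ^*Z^*$. Moreover, for every bounded $M$,
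$$\operatorname{tr}(F^*MF-G^*MG)=\operatorname{tr}M(FF^*-GG^*).\tag{3}$$
Take $M=I$ and compute the left side in the basis $(e_n)$. This gives $\|D_ZJ\|_2<\infty$ and
$$\lim\|f_n\|^2+\|D_ZJ\|_2^2=\operatorname{tr}K .$$

If $Z$ is stable, then $\sum_k Z^{*k}D_Z^2Z^k=I$ strongly, so
$$\operatorname{tr}K=\sum_k\big(\|D_ZZ^kJ\|_2^2-\|D_ZZ^{k+1}J\|_2^2\big)\le\|D_ZJ\|_2^2 .$$
The terms are finite because $Z^kJ-JS^k$ is of trace class. Hence $f_n\to0$.

If $Z$ is a singular unitary, (3) with $M=Z^k$ gives $\operatorname{tr}(Z^kK)=\lim_n\langle Z^kf_n,f_n\rangle$ for $k\in\mathbb Z$. Let $E_Z$ be the spectral measure of $Z$. The singular measure $\nu=\operatorname{tr}(E_Z(\cdot)K)$ then satisfies
$$\int|p|^2d\nu=\lim\|p(Z)f_n\|^2=\lim\|Jp(S)e_n\|^2\in\big[0,\|J\|^2\|p\|_2^2\big]$$
for all polynomials $p$. Thus $\nu$ is also absolutely continuous, so $\nu=0$. Taking $p=1$ gives $f_n\to0$.

(c) Let $U$ be the minimal unitary dilation of $Z$, which is a.c. Given a vector $x$, take outer functions $\phi_j$ with $|\phi_j|=\min(1,j/|x|)$ and $\phi_j(0)>0$. Then $\phi_j(Z)x\to x$. The orbit of $\phi_j(Z)x$ is a projection of $(U^n\phi_j(U)x)_n$, so its $B$-norm is at most $j$. By (KR) it tends to $0$. Hence $Z^nx\to0$. ∎

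**Lemma 5.** *Let $Z$ be a contraction on a space containing $\mathcal D$, with $Z|\mathcal F=\omega_2$. Then $\mathcal D$ lies in the a.c. part of $Z$. If $Z$ satisfies* (KR), *then $Z^nd\to0$ for all $d\in\mathcal D$.*

*Proof.* Let $P$ project onto the singular unitary part $Z_s$. From $ZD_XT=D_X$ we get $PD_XT=Z_s^*PD_X$. Hence $PD_X=0$. Now apply Lemma 4(c) to the a.c. part of $Z$. ∎

## 3. Proofs of Theorems 2 and 3

Every Schur function has a realization $R=D_1+zC_1(I-zA_1)^{-1}B_1$ in which
$$\begin{bmatrix}D_1&C_1\\B_1&A_1\end{bmatrix}:\mathcal G\oplus\mathcal X\to\mathcal G'\oplus\mathcal X$$
is unitary and $A_1$ is completely nonunitary. The function $R$ is inner exactly when $A_1$ is stable [SNF, Ch. VI].

The direct sum of this unitary with $\omega$ is a unitary
$$W_R=\begin{bmatrix}C_R\\Z_R\end{bmatrix}:\mathcal D\oplus\mathcal X\to\mathcal D'\oplus(\mathcal D\oplus\mathcal X),\qquad Z_R=\begin{bmatrix}A+\Pi D_1P_{\mathcal G}&\Pi C_1\\B_1P_{\mathcal G}&A_1\end{bmatrix}.$$
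We have $\Gamma_R=C_R(I-zZ_R)^{-1}|\mathcal D$, and therefore
$$\|\Gamma_Rd\|^2=\|d\|^2-\lim\|Z_R^nd\|^2.\tag{4}$$
This construction also shows that (2) gives solutions for any isometry from a subspace of $\mathcal D$ into $\mathcal D'\oplus\mathcal D$, whether or not it comes from lifting data.

If $\Gamma_R$ is isometric, (4) shows that the unitary part of $Z_R$ is orthogonal to $\mathcal D$. It is then a unitary part of $A_1$, and so vanishes. A coisometry with no unitary part is stable. Thus
$$\Gamma_R\text{ is isometric}\iff Z_R\text{ is stable}.\tag{5}$$

**Proof of Theorem 2.** Put $Z'=Z_R(I-P_{\mathcal G})$ if $\dim\mathcal G<\infty$. Otherwise put $Z'=P_{\mathcal D\oplus\mathcal X}(I-P_{\mathcal G'})W_R$. In both cases $Z'$ is a block triangular contraction with diagonal entries $A,A_1$, and $Z'-Z_R$ has finite rank.

A block triangular contraction is stable exactly when both diagonal entries are. Also $Z'$ is a.c., because $A$ (by Lemma 5) and $A_1$ are. Indeed, the projection onto the singular part of $Z'$ vanishes on the invariant summand. It therefore intertwines the other diagonal entry with a singular unitary, and so is zero.

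If $\Gamma_R$ is isometric, then $Z'$ satisfies (KR) by (5) and Lemma 4. Hence $Z'$, $A$ and $A_1$ are stable. Conversely, if $A$ and $A_1$ are stable, then $Z'$ is stable and $Z_R$ satisfies (KR). Lemma 5 and (4) show that $\Gamma_R$ is isometric. ∎

Let $\mathcal S$ be the set of solutions for $\omega$, with the weak operator topology. It is compact and metrizable, and is homeomorphic to the set of liftings.

A *finite extension* of $\omega$ is an isometry $\tilde\omega:\tilde{\mathcal F}\to\mathcal D'\oplus\tilde{\mathcal D}$ extending $\omega$, where $\tilde{\mathcal F}\subset\tilde{\mathcal D}$ and the inclusions $\mathcal F\subset\tilde{\mathcal F}$ and $\mathcal D\subset\tilde{\mathcal D}$ have finite codimension. Solutions for $\tilde\omega$ restrict to solutions for $\omega$.

**Lemma 6.** *Every nonempty open set $\mathcal U\subset\mathcal S$ contains the restrictions of all solutions for some finite extension.*

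*Proof.* Take $\Gamma_R\in\mathcal U$. There are $d_1,\dots,d_k$ and $n$ such that $\Gamma\in\mathcal U$ whenever $\Gamma\in\mathcal S$ and each $\Gamma d_i$ has the same first $n$ Taylor coefficients as $\Gamma_Rd_i$. Put
$$\tilde{\mathcal F}=\mathcal F+\operatorname{span}\{Z_R^jd_i:j<n\},\qquad \tilde{\mathcal D}=\mathcal D+\operatorname{span}\{Z_R^jd_i:j\le n\},$$
and $\tilde\omega=W_R|\tilde{\mathcal F}$. Equation (1) for $\tilde\omega$ forces those coefficients. ∎

**Proof of Theorem 3.** The functions $\Gamma\mapsto\|\Gamma d\|$ are lower semicontinuous. Using a countable dense set of vectors $d$, we see that the isometric solutions form a $G_\delta$.

Suppose that $\Gamma_R$ is isometric, and let $\tilde\omega$ be any finite extension. Consider the unitary $W=W_R\oplus I$, defined on $\mathcal D\oplus\mathcal X\oplus(\tilde{\mathcal D}\ominus\mathcal D)$. Both $W$ and $\tilde\omega$ map the finite dimensional space $\tilde{\mathcal F}\ominus\mathcal F$ isometrically into $(\omega\mathcal F)^\perp$. So there is a unitary $\Omega$, with $\Omega-I$ of finite rank, such that $\Omega W$ extends $\tilde\omega$.

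Write $\Omega W=\begin{bmatrix}C'\\Z\end{bmatrix}$. Then $Z$ is a finite rank perturbation of $Z_R\oplus I$, so it satisfies (KR) by (5) and Lemma 4. By Lemma 5, the solution $C'(I-zZ)^{-1}|\tilde{\mathcal D}$ for $\tilde\omega$ is isometric on $\mathcal D$. Lemma 6 now gives density. ∎

## 4. A controllability lemma

We first need a quantitative form of a weighted estimate of Koosis type [Ko].

**Lemma 7.** *Let $V$ be a contraction, and let $q$ be a sequence with $\|q\|_1\le\tau$, where $0<\tau<1$. There is $\phi\in H^\infty$ such that*
$$\|\phi\|_\infty\le1,\qquad\|1-\phi\|_2\le2\tau^{1/4},\qquad\|\phi\,(I-zV)^{-1}q\|_B\le\tau^{1/4}.$$

*Proof.* By dilation we may assume that $V$ is unitary, with spectral measure $E_V$. The singular value decomposition gives $q(z)=\sum a_i(z)v_i$ with $\sum\|a_i\|_2^2\le\tau$ and $\sum\|v_i\|^2\le\tau$. Put $\nu=\sum\langle E_V(\cdot)v_i,v_i\rangle$, $\eta=\sqrt\tau$, and
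$$H(z)=\frac12\int\frac{1+z\zeta}{1-z\zeta}\,d\nu(\zeta),\qquad\phi_1=\frac{\eta}{\eta+H},\qquad\beta=\frac{\eta-H}{\eta+H}.$$
Then $|\phi_1|\le1$, $\phi_1(0)\ge1-\eta/2$, and
$$\phi_1(z)\overline{\phi_1(w)}\int\frac{d\nu(\zeta)}{(1-z\zeta)(1-\bar w\bar\zeta)}=\frac\eta2\,\frac{1-\beta(z)\overline{\beta(w)}}{1-z\bar w}.$$
This kernel is dominated by $\eta/2$ times the Szegő kernel. Hence the map $F\mapsto\phi_1\int(1-z\zeta)^{-1}F\,d\nu$ sends $L^2(\nu)$ into $H^2$ with norm at most $\sqrt{\eta/2}$.

For a vector $y$, write $\langle E_V(\cdot)v_i,y\rangle=F_i\nu$. The Cauchy–Schwarz inequality for the densities gives $\sum\|F_i\|_{L^2(\nu)}^2\le\|y\|^2$. Thus
$$\sum_i\big\|\phi_1\langle(I-zV)^{-1}v_i,y\rangle\big\|_2^2\le\tfrac\eta2\|y\|^2 .$$

Let $\phi_2$ be outer, with $|\phi_2|^2=(1+\sum|a_i|^2)^{-1}$ on $\mathbb T$ and $\phi_2(0)>0$. Then $\sum|\phi_2a_i|^2\le1$ and $\phi_2(0)\ge e^{-\tau/2}$. For $\phi=\phi_1\phi_2$, Cauchy–Schwarz gives the required $B$-norm bound. Finally, $\|1-\phi\|_2^2\le2(1-\phi(0))\le2\sqrt\tau$. ∎

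The next lemma converts (KR) into a constructive statement by duality.

**Lemma 8.** *Let $V$ be a partial isometry on $\mathcal Y$. Let $(m_n)_{n\ge0}$ satisfy $V^*m_{n+1}=m_n$ and $\|(m_n)\|_B\le1$, and put $\mu=\lim\|m_n\|^2$. Suppose that $\langle f_n,m_n\rangle\to0$ for every nuclear pseudo-orbit $(f_n)$ of $V|(\ker V)^\perp$. Then for each $\varepsilon>0$ there is $u\in H^2(\ker V^*)$ with*
$$\|(I-zV)^{-1}u\|_B\le1,\qquad\operatorname{Re}\sum\langle u_n,m_n\rangle>\mu-\varepsilon .$$

*Proof.* Put $P=I-VV^*$ and $b_n=Pm_n$. Telescoping gives $\|b\|_2^2\le\mu\le1$. The sum in the statement equals $\langle u,b\rangle$. Fix $\tau\in(0,1)$.

*Step 1: duality on a finite interval.* For $x=(x_0,\dots,x_L)\in\mathcal Y^{L+1}$, put $x_{-1}=0$ and
$$u_n=Px_n,\qquad q_n=(I-P)x_n-Vx_{n-1}\in\operatorname{ran}V .$$
Then $x_n=Vx_{n-1}+u_n+q_n$. Hence
$$\langle x_L,m_{L+k}\rangle=\sum_{n\le L}\langle u_n+q_n,m_{n+k}\rangle\qquad(k\ge0).\tag{6}$$
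For $K\ge1$, let $\alpha_{L,K}\le1$ be the supremum of $\operatorname{Re}\langle x_L,m_L\rangle$ subject to
$$\|x\|_B\le1,\qquad\|q\|_1\le\tau,\qquad\|u\|_2\le K .$$

On sequences of a fixed finite length, the norms $\|\cdot\|_B$ and $\|\cdot\|_1$ are dual to each other. By Hahn–Banach there are sequences $r,g,t$, with values in $\mathcal Y$, $\operatorname{ran}V$ and $\ker V^*$ respectively, such that
$$\|r\|_1+\tau\|g\|_B+K\|t\|_2=\alpha_{L,K}$$
and, for all $x$,
$$\langle x_L,m_L\rangle=\sum_{n\le L}\big(\langle x_n,r_n\rangle+\langle q_n,g_n\rangle+\langle u_n,t_n\rangle\big).$$
Comparing coefficients of $x_n$ gives
$$V^*g_{n+1}=g_n+r_n+t_n\qquad(n<L).\tag{7}$$
Next take $x_n=0$ for $n<j$ and $x_n=m_n$ for $j\le n\le L$. Then $q_j=(I-P)m_j$, and all other $q_n$ vanish. Therefore
$$|\langle m_j,g_j\rangle|\ge\|m_L\|^2-\|r\|_1-\|t\|_2\ge\|m_L\|^2-\alpha_{L,K}\qquad(j\le L).\tag{8}$$

*Step 2: passage to the limit.* Suppose that $\alpha_{L,K}\le\mu-\tau$ along a sequence with $K,L\to\infty$. Then $t\to0$, and we can take termwise weak limits of $r$ and $g$ along a subsequence. By (7) and (8), the limits satisfy
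$$\|r\|_1\le1,\qquad\|g\|_B\le1/\tau,\qquad V^*g_{n+1}=g_n+r_n,\qquad|\langle m_n,g_n\rangle|\ge\tau .$$
Put $f_n=V^*g_{n+1}\in(\ker V)^\perp$. Then $f_{n+1}-Vf_n=r_{n+1}$, so $(f_n)$ is a nuclear pseudo-orbit. But $\langle f_n,m_n\rangle=\langle g_{n+1},m_{n+1}\rangle$ does not tend to $0$. This contradicts the hypothesis.

So for some $K$ we have $\alpha_{L,K}>\mu-\tau$ for all large $L$. For each such $L$, choose an admissible $x$ with $\operatorname{Re}\langle x_L,m_L\rangle>\mu-\tau$. By (6), $\operatorname{Re}\langle u,b\rangle\ge\mu-2\tau$. Taking weak limits again, we obtain infinite sequences with
$$x=(I-zV)^{-1}(u+q),\quad\|x\|_B\le1,\quad\|q\|_1\le\tau,\quad\|u\|_2\le K,\quad\operatorname{Re}\langle u,b\rangle\ge\mu-2\tau .$$

*Step 3: removal of the error $q$.* Let $p=\sum p_kz^k$ be a polynomial. Multiply (6) by $p_k$ and sum over $k$. The left side has modulus at most $\|p\|_2$. Letting $L\to\infty$ gives
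$$|\langle pu,b\rangle|\le\|p\|_2+\tau\|p\|_\infty .$$
By Fejér approximation this holds for all $p\in H^\infty$. Take $\phi$ from Lemma 7 and $p=1-\phi$. Then
$$\operatorname{Re}\langle\phi u,b\rangle\ge\mu-4\tau-2\tau^{1/4},\qquad\|(I-zV)^{-1}\phi u\|_B\le1+\tau^{1/4}.$$
For small $\tau$, the function $\phi u/(1+\tau^{1/4})$ has the required properties. ∎

## 5. Proof of Theorem 1

We recall the unitary asymptote of a contraction $A$ on $\mathcal D$. It consists of a unitary $U$ on a space $\mathcal M$ and a map $Q:\mathcal D\to\mathcal M$ such that $QA=UQ$, $\|Qd\|=\lim\|A^nd\|$, and $\bigcup_kU^{-k}Q\mathcal D$ is dense. For $m\in\mathcal M$, the vectors $m_n=Q^*U^{n+1}m$ satisfy
$$A^*m_{n+1}=m_n,\qquad\|m_n\|\to\|m\|.\tag{9}$$
It suffices to check the limit for $m=U^{-k}Qd$, where it follows from $\langle m_n,A^{n+1-k}d\rangle=\|Qd\|^2$.

The next proposition shows that, under (KR), a defect of the central solution $\Gamma_0$ forces the solution set to have large diameter.

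**Proposition 9.** *Suppose that $\omega_2$ satisfies* (KR). *Let $\tilde\omega$ be a finite extension, let $\xi\in\tilde{\mathcal G}'$ be a unit vector, and put $\psi=\tilde\Psi\xi$. Let $h\in\mathcal H$ and $d=D_Xh$. Then there is a function $w$ with $0\le w\le|h|^2$ such that*
$$\int w=\|d\|^2-\|\tilde\Gamma_0d\|^2,\qquad\sup_{\Gamma,\Gamma'}\|\Gamma d-\Gamma'd\|^2\ge\frac19\int|\psi|^2w .$$
*Here $\Gamma,\Gamma'$ range over the solutions for $\tilde\omega$, and $|h|^2$ is computed in the minimal unitary extension $\hat{\mathcal H}$ of $T$.*

*Proof.* By Lemma 4(a), $\tilde\omega_2$ satisfies (KR). We drop the tildes. Density of $D_X\mathcal H$ will not be used.

*Step 1: energy balance.* Let $(U,Q)$ be the unitary asymptote of $A$, and let $z$ act on $\mathcal M$ as $U^{-1}$. For a $\mathcal G'$-valued polynomial $u$, put $\Lambda u=\sum U^{-n-1}Q\Pi u_n$. The recursion $x_{n+1}=Ax_n+\Pi u_n$ satisfies
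$$\|x_n\|^2+\|u_n\|^2=\|x_{n+1}\|^2+\|Cx_n+\Pi'u_n\|^2+\|P_{\mathcal G}x_n\|^2 .$$
Summing over $n$ gives
$$\|x_0\|^2+\|u\|^2=\|\Gamma_0x_0+\Psi u\|^2+\|\Phi x_0+su\|^2+\|Qx_0+\Lambda u\|^2.\tag{10}$$
In particular, $\Psi$ and $s$ are Schur functions.

Put $\sigma=\Phi D_X$ and $\Delta=QD_X$. Since $AD_XT=D_X$ and $P_{\mathcal G}D_XT=0$, we have $\sigma T=z\sigma$ and $\Delta T=z\Delta$. Also $\Lambda z=z\Lambda$. So these maps extend to $\hat{\mathcal H}$ and $L^2(\mathcal G')$ as intertwining maps. The ranges of $\Delta$ and $\Lambda$ lie in the a.c. part of $\mathcal M$, and all three maps commute with the action of $L^\infty$. From (10),
$$\|\sigma k+su\|^2+\|\Delta k+\Lambda u\|^2\le\|k\|^2+\|u\|^2\qquad(k\in\hat{\mathcal H},\ u\in L^2(\mathcal G')).\tag{11}$$

Set $g=\sigma h$, $v=\Delta h$ and $w=|g|^2+|v|^2$. Equation (10) gives the stated value of $\int w$. Inequality (11), with $u=0$ and $k\in L^\infty h$, gives $w\le|h|^2$.

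*Step 2: perturbing a solution.* Let $\mathfrak N$ be the set of bounded analytic functions $N$, with values in $\mathcal L(\mathcal G,\mathcal G')$, such that
$$I+2\operatorname{Re}sN-N^*(I-s^*s)N\ge0\quad\text{a.e. on }\mathbb T.\tag{12}$$
For such $N$ we have $\operatorname{Re}(I+sN)\ge\frac12I$ on $\mathbb T$, and hence on $\mathbb D$. By (12), $R=N(I+sN)^{-1}$ is a Schur function. So $\Gamma_0+\Psi N\Phi=\Gamma_R$ is a solution. Conversely, $R(I-sR)^{-1}\in\mathfrak N$ whenever $\|R\|_\infty<1$.

Fix $N\in\mathfrak N$ and put $M=N^*(I-s^*s)N$. Let $\theta$ be a bounded analytic row function from $\mathcal G$ to $\mathbb C$ with $\theta^*\theta\le I+M$ on $\mathbb T$. For $N_\pm=\frac14N\pm\frac16\xi\theta$ we have
$$2\operatorname{Re}sN_\pm\ge\tfrac14(M-I)-\tfrac12I-\tfrac1{18}\theta^*\theta,\qquad N_\pm^*(I-s^*s)N_\pm\le\tfrac18M+\tfrac1{18}\theta^*\theta .$$
The left side of (12) for $N_\pm$ is thus at least $\frac14I+\frac18M-\frac19\theta^*\theta\ge0$. So $N_\pm\in\mathfrak N$. The two corresponding solutions differ at $d$ by $\frac13\psi\theta g$.

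Since $I+M$ is bounded and bounded below, it equals $O^*O$ for a bounded analytic $O$ [SNF, Ch. V]. Let $\kappa_n$ be the $n$th Fejér mean of the row function $(Og)^*/|Og|$, taken to be zero where $Og=0$. Then $\theta=z^n\kappa_nO$ is admissible. Let $\mathsf d$ denote the supremum in the proposition. Letting $n\to\infty$, we obtain
$$9\mathsf d\ge\int|\psi|^2|Og|^2\ge\int|\psi|^2|g|^2+\big\||\psi|\Lambda Ng\big\|^2.\tag{13}$$
The second inequality is (11) with $k=0$ and $u=|\psi|Ng$.

If $v=0$, we are done. Otherwise it suffices to find $N_j\in\mathfrak N$ with
$$\liminf_j\big\||\psi|\Lambda N_jg\big\|\ge\big\||\psi|v\big\|.\tag{14}$$

*Step 3: constructing a parameter from* (KR). Let $E=\{|v|>0\}$, and let $m=v/|v|$ in the cyclic reducing subspace of $v$. Then $|m|=\chi_E$, and $\mu:=\|m\|^2$ is the measure of $E$.

On $\mathcal Y=\ell^2(\mathcal D')\oplus\mathcal D$ define
$$V\big((k_0,k_1,\dots)\oplus x\big)=(Cx,k_0,k_1,\dots)\oplus Ax .$$
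This is a partial isometry with $\ker V=\mathcal G$ and $\ker V^*=\mathcal G'$, where $\mathcal D'$ is identified with the zeroth coordinate.

The vectors $m_n=Q^*U^{n+1}m\in\mathcal D$ satisfy $V^*m_{n+1}=m_n$ and $\|m_n\|^2\to\mu$ by (9). Also $\|(m_n)\|_B\le1$, because $|m|\le1$. The $\mathcal D$-component of a nuclear pseudo-orbit of $V|(\ker V)^\perp$ is a nuclear pseudo-orbit of $\omega_2$, so it tends to $0$. Thus Lemma 8 applies. Given $\varepsilon>0$, it provides $u\in H^2(\mathcal G')$ such that $x=(I-zV)^{-1}u$ satisfies
$$\|x\|_B\le1,\qquad\operatorname{Re}\langle\Lambda u,m\rangle>\mu-\varepsilon .$$

We now use the lurking isometry argument for Leech's factorization theorem. Since $\|x\|_B\le1$, there are $c_n\in\ell^2$ such that the vectors $x_n\oplus c_n$, $n\ge0$, are orthonormal. Put $x_{-1}=0$, $c_{-1}=0$ and $y_n=P_{\mathcal G}x_{n-1}$. Then $y=su$, and
$$\langle x_i,x_j\rangle=\langle x_{i-1},x_{j-1}\rangle-\langle y_i,y_j\rangle+\langle u_i,u_j\rangle .$$
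It follows that the assignment
$$c_{n-1}\oplus y_n\oplus\delta_{n0}\longmapsto c_n\oplus u_n\qquad(n\ge0)$$
preserves inner products. Extend it by zero to a contraction $\ell^2\oplus\mathcal G\oplus\mathbb C\to\ell^2\oplus\mathcal G'$. Its transfer function is a Schur function $[R\ \ \rho]$ with $u=Rsu+\rho$.

For $0<r<1$ put $u^{(r)}=(I-rRs)^{-1}\rho$. Since
$$u^{(r)}=u-(1-r)Rs(I-rRs)^{-1}u,$$
we have $\|u^{(r)}\|_2\le2\|u\|_2$. Since $s(0)=0$, the Taylor coefficients of $u^{(r)}$ tend to those of $u$ as $r\to1$. So $u^{(r)}\to u$ weakly. Fix $r$ with $\operatorname{Re}\langle\Lambda u^{(r)},m\rangle>\mu-\varepsilon$, and put $N=rR(I-rsR)^{-1}\in\mathfrak N$.

*Step 4: proof of (14).* For $k\in\hat{\mathcal H}$ and $a\in L^2$, put $u'=N\sigma k+u^{(r)}a$ and $y'=\sigma k+su'$. Then $u'=rRy'+\rho a$, so $\|u'\|^2\le\|y'\|^2+\|a\|^2$. By (11),
$$\|\Delta k+\Lambda u'\|^2\le\|k\|^2+\|a\|^2 .$$
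Thus the row operator $[\Delta_N\ \ \Xi]$ is a contraction, where $\Delta_N=\Delta+\Lambda N\sigma$ and $\Xi a=\Lambda(u^{(r)}a)$. Hence
$$\|\Delta_N^*m\|^2+\|\Xi^*m\|^2\le\mu .$$
On the other hand,
$$\sqrt\mu\,\|\Xi^*m\|\ge|\langle\Xi\chi_E,m\rangle|=|\langle\Lambda u^{(r)},m\rangle|>\mu-\varepsilon .$$
Letting $\varepsilon\to0$, we obtain $N_j\in\mathfrak N$ with $\Delta_{N_j}^*m\to0$.

The contractions $\Delta_{N_j}^*$ commute with the action of $L^\infty$. So they tend strongly to $0$ on the closure of $L^\infty m$, which contains $|\psi|^2v$. Therefore
$$\langle v+\Lambda N_jg,\,|\psi|^2v\rangle=\langle\Delta_{N_j}h,\,|\psi|^2v\rangle\to0 .$$
The Cauchy–Schwarz inequality now gives (14). ∎

**Proof of Theorem 1(a).** *Necessity.* Suppose that $\Gamma_R$ is isometric. By (5), $\omega_2$ is a restriction of the stable contraction $Z_R$, so it satisfies (KR). If $\dim\mathcal G'<\infty$, then $R$ is inner by Theorem 2, so $\dim\mathcal G\le\dim\mathcal G'$. If $\dim\mathcal G'=\infty$, this inequality is automatic.

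*Sufficiency when $\dim\mathcal G<\infty$.* By Lemma 4(a), $A$ satisfies (KR), so it is stable by Lemma 5. Apply Theorem 2 with a constant isometry $R$.

*Sufficiency when $\dim\mathcal G=\infty$.* Now $\dim\mathcal G'=\infty$ as well. Since the data are not exceptional, $\Psi(\lambda)$ has essential norm $\kappa>0$ for some $\lambda\in\mathbb D$.

For any finite extension, the operators $\tilde A,\tilde C,P_{\tilde{\mathcal G}'}$ differ from $A,C,P_{\mathcal G'}$ (extended by zero) by finite rank operators. Hence $\|\tilde\Psi(\lambda)\|\ge\kappa$. So in Proposition 9 we can choose $\xi$ with $\|\psi(\lambda)\|\ge\kappa/2$. Since $|\psi|\le1$, subharmonicity gives
$$\int\log\frac1{|\psi|}\le\frac{1+|\lambda|}{1-|\lambda|}\log\frac2\kappa.\tag{15}$$
This bound does not depend on the extension.

By Baire's theorem, the lower semicontinuous functions $\Gamma\mapsto\|\Gamma d\|$, with $d$ in a countable dense set, have a common point of continuity $\Gamma_*\in\mathcal S$. Weak convergence to $\Gamma_*$ within $\mathcal S$ then implies strong convergence. We claim that $\Gamma_*$ is isometric.

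If it is not, there is $d=D_Xh$ with $\|d\|^2-\|\Gamma_*d\|^2=2\varepsilon>0$. By Lemma 6, for each $j$ there is a finite extension all of whose solutions satisfy $\|\Gamma d-\Gamma_*d\|<1/j$. Proposition 9 gives functions $\psi_j$ satisfying (15), and functions $w_j$, with
$$0\le w_j\le|h|^2,\qquad\int w_j\to2\varepsilon,\qquad\int|\psi_j|^2w_j\to0 .$$
By (15), the measure of $\{|\psi_j|<t\}$ tends to $0$ as $t\to0$, uniformly in $j$. Choose $t>0$ so that the integral of $|h|^2$ over each of these sets is less than $\varepsilon$. Then $\liminf\int|\psi_j|^2w_j\ge t^2\varepsilon$, a contradiction. ∎

**Proof of Theorem 1(b).** Replace $T'$ by $T'\oplus0$ on $\mathcal H'\oplus\ell^2$, and $X$ by $h\mapsto Xh\oplus0$. The minimal isometric lifting becomes $U'\oplus S_\infty$, and $\omega_2$ is unchanged. The new $\mathcal G'$ contains a copy of $\ell^2$ on which $\Psi(0)$ is isometric. So the new data are not exceptional and satisfy the dimension inequality. Apply part (a). ∎

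## 6. Consequences and examples

By Douglas's range inclusion lemma and invariance under similarity, condition (KR) for $\omega_2$ depends only on $T$ and the operator range $D_X\mathcal H$. Hence the same is true of the solvability of the problem in Theorem 1(b).

When this range is closed, we get the following sharp form of [BDF, Props. 4.6, 4.7].

**Corollary 10.** *Suppose that $D_X$ has closed range. Then $X$ has an isometric lifting if and only if $\dim\mathcal G\le\dim\mathcal G'$ and $D_XT^{*n}\to0$ strongly. In that case every constant isometric $R$ gives an isometric lifting, and the isometric liftings form a dense $G_\delta$. If also $\dim\mathcal G<\infty$, they correspond exactly to the inner functions $R$.*

*Proof.* Suppose that $\Gamma_R$ is isometric. Theorem 1 gives the dimension inequality. On the shift part of $T$ we have $T^{*n}\to0$. On the unitary part, $D_XT^{*n}h=Z_R^nD_Xh\to0$.

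For the converse we follow [BDF]. Let $R$ be a constant isometry and put $Z=A+\Pi RP_{\mathcal G}$, so that $\|\Gamma_Rd\|^2=\|d\|^2-\lim\|Z^nd\|^2$. Let $(m_n)$ be a sequence as in (9), formed for $Z$. From $ZD_XT=D_X$ we get $D_Xm_{n+1}=T^*D_Xm_n$. So $D_X^2m_n=D_XT^{*n}D_Xm_0\to0$. Since $D_X$ is invertible on $\mathcal D$, we have $m_n\to0$. Thus the unitary asymptote of $Z$ is zero, and $Z$ is stable. The remaining assertions follow from Theorems 3 and 2. ∎

**Example 11 (the trace class condition is needed).** Let $\mathcal D$ have the orthonormal basis $a_n$ ($n\in\mathbb Z$), $p_{n,j}$ ($n\ge1$, $j\ge0$). Fix $\gamma\in\{1,2\}$ and put $t_n=n^{-\gamma}$. On the algebraic span of this basis define
$$Ta_{n+1}=a_n\quad(n\le0),\qquad Ta_{n+1}=\cos t_n\,a_n+\sin t_n\,p_{n,0}\quad(n\ge1),$$
$$Tp_{n,0}=2^np_{n,1},\qquad Tp_{n,j}=p_{n,j+1}\quad(j\ge1).$$
Then $\|Tx\|\ge\|x\|$, and each orbit is bounded. Let $\mathcal H$ be the completion in the norm $\lim_k\|T^kx\|$, on which $T$ is an isometry. Give $a_n$ degree $n$ and $p_{n,j}$ degree $n-j$. Since $T$ lowers degrees by one, each basis vector is wandering. So $T$ is a.c.

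The identity extends to a contraction $D:\mathcal H\to\mathcal D$. Put $X=(I-D^*D)^{1/2}$. As $\|XTh\|\le\|Xh\|$, the relation $T'X=XT$ defines a contraction $T'$ on $\overline{X\mathcal H}$. Identify $D_X$ with $D$ by the polar decomposition. Then $\mathcal F$ is spanned by the vectors $Ta_n$ and $p_{n,j}$ with $j\ge1$, and $\omega_2=T^{-1}$ on these vectors.

The range of $D_X$ is not closed. Also $Aa_n=\cos t_n\,a_{n+1}$ for $n\ge1$, so $A$ is not stable for either value of $\gamma$.

*For $\gamma=1$,* (KR) *holds.* Extend $\omega_2$ to a contraction $Z$ on $\mathcal D$ by
$$Z(-\sin t_n\,a_n+\cos t_n\,p_{n,0})=\lambda_np_{n+1,0},\qquad0\le\lambda_n\le(1-4^{-n-1})^{1/2}.$$
Then $Z$ maps the plane spanned by $a_n,p_{n,0}$ to the next such plane. It acts as a rotation through $t_n$ followed by $\operatorname{diag}(1,\lambda_n)$. Every basis vector eventually enters these planes.

Divide the positive integers into consecutive blocks whose sums $\sum t_n$ tend to $\pi/2$. Take $\lambda_n=0$ at the end of each block, and take $\lambda_n$ maximal elsewhere. A vector that enters a block as a multiple of $a_n$ leaves it in the same form, with its norm multiplied by a factor that tends to $0$ along the blocks. So $Z$ is stable, and $\omega_2$ satisfies (KR). Thus the problem in Theorem 1(b) is solvable although $A$ is not stable.

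*For $\gamma=2$,* (KR) *fails.* The vectors $f_n=Ta_{n+1}$ are orthonormal, and $\|f_{n+1}-\omega_2f_n\|\le t_{n+1}$ is summable.

Nevertheless $\omega_2$ has no nonzero exact orbit $(f_i)_{i\ge0}$ in $\mathcal F$. To see this, let $\alpha_{i,n}$ be the coefficient of $Ta_{n+1}$ in $f_i$. Comparing coefficients gives, for large $k$,
$$|\alpha_{i,n}|\le|\alpha_{i+k,n+k}|\le\frac{2^{-n-k}\|f_0\|}{\sin t_{n+k}}\longrightarrow0 .$$
So all $\alpha_{i,n}$ vanish, and no $f_i$ has a component along any $p_{n,0}$. Hence $f_0$ has no component along any $p_{n,j}$, and $f_0=0$.

**Example 12 (exceptional data).** Let $\mathcal E$ have the orthonormal basis $(v_k)_{k\ge0}$, and let $\mathcal H'$ be the closed span of $(v_k)_{k\ge1}$. Let $T$ be the shift on $H^2(\mathcal E)$ and let $T'=0$. Put $Xh=X_0h(0)$, where $X_0v_k=c_kv_k$ and $c_k=(1-4^{-k})^{1/2}$.

Here $A^n=D_XT^{*n}\to0$ strongly, so (KR) holds. Also $\mathcal G=\mathcal E$, and $\mathcal G'$ has the orthonormal basis $\xi_k=(-2^{-k}v_k)\oplus c_kv_k$, $k\ge1$. So the dimension inequality holds too.

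An isometric lifting would be an inner function $F$ from $\mathcal E$ to $\mathcal H'$ with $F(0)=X_0$. It would satisfy
$$\sum_{k\ge1}\|Fv_k-v_k\|_2^2=2\sum_{k\ge1}(1-c_k)<\infty .$$
For almost every $\zeta$, the isometry $F(\zeta)|\mathcal H'$ would then be a compact perturbation of the identity, and hence onto $\mathcal H'$. This leaves no room for $F(\zeta)v_0$. So the criterion in Theorem 1(a) can fail for exceptional data.

Now delete $v_0$ from $\mathcal E$. Then $A$ is still stable. The constant inner parameter $Rv_k=\xi_{k+1}$ gives $Z_Rv_k=c_{k+1}v_{k+1}$. Since $\prod_{k\ge1}c_k>0$, the solution $\Gamma_R$ is not isometric. So Theorem 2 can fail when both residual spaces are infinite dimensional.

## References

[AAK] V. M. Adamyan, D. Z. Arov, M. G. Krein, *Infinite Hankel block matrices and related extension problems*, Izv. Akad. Nauk Armyan. SSR Ser. Mat. 6 (1971).

[BK] J. A. Ball, A. Kheifets, *The inverse commutant lifting problem: characterization of associated Redheffer linear-fractional maps*, arXiv:1004.0447.

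[BDF] H. Bercovici, R. G. Douglas, C. Foias, *Bi-isometries and commutant lifting*, arXiv:0805.3832.

[Ca] R. W. Carey, *Trace class perturbations of isometries and unitary dilations*, Proc. Amer. Math. Soc. 45 (1974), 229–234.

[FFGK] C. Foias, A. E. Frazho, I. Gohberg, M. A. Kaashoek, *Metric Constrained Interpolation, Commutant Lifting and Systems*, Birkhäuser, 1998.

[FFT] C. Foias, A. E. Frazho, A. Tannenbaum, *On certain minimal entropy extensions appearing in dilation theory*, Linear Algebra Appl. 137/138 (1990).

[Kh] A. Kheifets, *Abstract interpolation problem and some applications. II: Coefficient matrices*, arXiv:1805.03638.

[Ko] P. Koosis, *Moyennes quadratiques pondérées de fonctions périodiques et de leurs conjuguées harmoniques*, C. R. Acad. Sci. Paris 291 (1980).

[LT] W. S. Li, D. Timotin, *On isometric intertwining liftings*, Oper. Theory Adv. Appl. 104 (1998).

[Pe] D. B. Pearson, *A generalization of the Birman trace theorem*, J. Funct. Anal. 28 (1978).

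[SNF] B. Sz.-Nagy, C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.
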